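\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sI}{\mathscr{I}}
\DeclareMathOperator{\propg}{prop}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\asdim}{asdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly-cobounded embeddings]{Strongly-cobounded embeddings of uniform Roe algebras and coarse quotients}
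\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be uniformly locally finite metric spaces. We classify the strongly continuous embeddings $\cstu(X)\to\cstu(Y)$ with strongly-cobounded range. In particular, an irreducible one exists if and only if there is a bijective coarse quotient $X\to Y$. This removes both property A and the Cartan hypothesis from a theorem of Braga, and it proves the converse, which he posed as a problem. An arbitrary embedding with strongly-cobounded range need not yield any coarse quotient $X\to Y$, but it forces $X$ and $Y$ to be uniformly finite-to-one coarse quotients of a common space. For instance, they have the same asymptotic dimension.
\end{abstract}
\maketitle

\section{Introduction}

The uniform Roe algebra $\cstu(X)$ of a metric space $X$ is the norm closure of the operators of finite propagation on $\ell_2(X)$; the definitions are in Section \ref{SecPrelim}. It originates in J. Roe's index theory for open manifolds, and it is now known to be a complete invariant. Uniformly locally finite (u.l.f.) metric spaces with isomorphic uniform Roe algebras are coarsely equivalent \cite{BBFKVW}, and A. Vignati proved that the equivalence can be taken bijective \cite{Vig}. T. Zhang extended this to u.l.f. coarse spaces \cite{ZhIso}. Embeddings are less rigid. B. Braga, I. Farah and Vignati extracted coarse maps from them under hypotheses that rule out certain ghost operators \cite{BFV}. Without such hypotheses, even an embedding with hereditary range need not give a coarse embedding \cite{ZhEmb}.

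Our subject is embeddings with large range. Their geometric counterparts are the coarse quotients of S. Zhang \cite{ZhQuo}. A coarse map $f:X\to Y$ is a \emph{coarse quotient} if there is $K$ such that for every $r$ there is $s$ with
\begin{equation}\label{EqCo}
B(f(x),r)\subset f(B(x,s))^K\quad\text{for all }x\in X,
\end{equation}
where $E^K$ is the closed $K$-neighborhood of $E$. An injective coarse map $f$ induces the embedding $\Ad(u_f):\cstu(X)\to\cstu(Y)$, where $u_f\delta_x=\delta_{f(x)}$. To detect coarse quotients, Braga introduced the following notions \cite{Br}.

\begin{definition}
A \cstar-subalgebra $A\subset\cstu(Y)$ is \emph{cobounded} if, for some $k$, the products $ca$ with $a\in A$ and $\propg(c)\le k$ span a dense subspace of $\cstu(Y)$. It is \emph{strongly-cobounded} if, for some $k\in\N$, every contraction in $\cstu(Y)$ is a norm limit of sums
\[\sum_{i=1}^kc_ia_i,\qquad a_i\in A,\quad \propg(c_i)\le k,\quad \|a_i\|,\|c_i\|\le k.\]
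\end{definition}

The main theorem of \cite{Br}, Theorem 1.3 there, produces a bijective coarse quotient $X\to Y$ from an embedding $\Phi:\cstu(X)\to\cstu(Y)$ with strongly-cobounded range, provided that $Y$ has property A and $\Phi(\ell_\infty(X))$ is a Cartan subalgebra of $\cstu(Y)$. The proof builds a new space from the Cartan subalgebra, following S. White and R. Willett \cite{WW}, and then applies isomorphism rigidity. The theorems of \cite{Vig,ZhIso} can now be used in that argument to remove property A, so we regard (2)$\Rightarrow$(1) below as a consequence of existing work. They do not help in the absence of a Cartan subalgebra, nor with the converse, which is \cite[Problem 6.3]{Br}. Our first result settles both points.

Call an embedding $\Phi:\cstu(X)\to\cstu(Y)$ \emph{irreducible} if its range acts irreducibly on $\ell_2(Y)$. Call it \emph{module-finite} if $\cstu(Y)=\sum_{i=1}^m\Phi(\cstu(X))b_i$ for some $b_1,\dots,b_m\in\cstu(Y)$, with no closure taken.

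\begin{theorem}\label{ThmA}
For u.l.f. metric spaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item There is a bijective coarse quotient $X\to Y$.
\item There is an embedding $\Phi:\cstu(X)\to\cstu(Y)$ with strongly-cobounded range such that $\Phi(\ell_\infty(X))$ is a Cartan subalgebra of $\cstu(Y)$.
\item There is an irreducible embedding $\cstu(X)\to\cstu(Y)$ with strongly-cobounded range.
\item There is an irreducible module-finite embedding $\cstu(X)\to\cstu(Y)$.
\end{enumerate}
Moreover, the embeddings in each of (2), (3) and (4) are exactly the maps $\Ad(vu_f)$, where $f$ is a bijective coarse quotient and $v\in\cstu(Y)$ is a unitary.
\end{theorem}

We also determine what happens without irreducibility. The answer uses \emph{framed coarse quotients of rank $n$} (Definition \ref{DefFramed}). Such an object $(f,\xi)$ assigns to each $x\in X$ an orthonormal basis of $\C^n$, and to each of the basis vectors a point of $Y$. It induces an embedding $\Phi_{f,\xi}$. In rank one it is just an injective coarse quotient, together with a choice of phases.

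\begin{theorem}\label{ThmB}
Let $X$ and $Y$ be u.l.f. metric spaces, let $\Phi:\cstu(X)\to\cstu(Y)$ be an embedding, and let $p=\sum_{x\in X}\Phi(e_{xx})$.
\begin{enumerate}
\item If the range of $\Phi$ is strongly-cobounded, then the projections $\Phi(e_{xx})$ have a common finite rank $n$. Moreover, there are a framed coarse quotient $(f,\xi)$ of rank $n$ from $X$ to $Y$ and a partial isometry $v\in\cstu(Y)$ such that $p\Phi(\cdot)=v\Phi_{f,\xi}(\cdot)v^*$.
\item If $\Phi$ is strongly continuous, the following are equivalent:
\begin{enumerate}
\item the range of $\Phi$ is strongly-cobounded;
\item $\Phi$ is module-finite;
\item $\Phi=\Ad(v)\circ\Phi_{f,\xi}$ for a unitary $v\in\cstu(Y)$ and a bijective framed coarse quotient $(f,\xi)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite[Corollary 1.5]{Br}, four coarse properties are passed from $X$ to $Y$, assuming a coseparable Cartan subalgebra and a condition on ghost projections. Neither assumption is needed, and the properties pass in both directions.

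\begin{corollary}\label{CorC}
Let $X$ and $Y$ be u.l.f. metric spaces such that some embedding $\cstu(X)\to\cstu(Y)$ has strongly-cobounded range. Then there are a u.l.f. metric space $W$ and uniformly finite-to-one coarse quotients $W\to X$ and $W\to Y$. Consequently, $\asdim X=\asdim Y$, and each of property A, asymptotic property C and straight finite decomposition complexity holds for $X$ if and only if it holds for $Y$.
\end{corollary}

The two hypotheses left in Theorem \ref{ThmA}(3) are needed, even for spaces of asymptotic dimension at most one.

\begin{theorem}\label{ThmD}
For each of the following conditions there are u.l.f. metric spaces $X$ and $Y$ which admit an embedding $\Phi:\cstu(X)\to\cstu(Y)$ satisfying it, but admit no coarse quotient $X\to Y$.
\begin{enumerate}
\item $\Phi$ is irreducible, has cobounded range, and maps $\ell_\infty(X)$ onto a Cartan subalgebra.
\item $\Phi$ is strongly continuous and has strongly-cobounded range, and each $\Phi(e_{xx})$ has rank two.
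\end{enumerate}
\end{theorem}

There are two main steps. Proposition \ref{PropTwoMetrics} shows that a bijective coarse quotient gives a module-finite embedding, by induction on the local number of sheets of the quotient. Proposition \ref{PropNoGhost} shows that strong coboundedness by itself keeps the projections $\Phi(e_{xx})$ from being spread out, and this replaces both property A and the Cartan hypothesis. To pass from that estimate to a map, we adapt to higher rank two devices of T. Zhang: averaging over signs \cite{ZhEmb}, and reading Hall's condition off an invertible approximant \cite[Section 7]{ZhIso}. Hall's theorem was used in this area earlier in \cite{WW,BFV,Vig}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Coarse geometry}
Spaces are nonempty, and $d$ and $\partial$ denote the metrics of $X$ and $Y$. Balls are closed, and $[n]=\{1,\dots,n\}$. The space $X$ is \emph{u.l.f.} if $N_X(r)=\sup_x|B(x,r)|$ is finite for all $r$. From now on $X$ and $Y$ are u.l.f.

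A map $f:X\to Y$ is \emph{coarse} if $\sup\{\partial(f(x),f(x')):d(x,x')\le r\}$ is finite for all $r$. It is \emph{$K$-co-coarse} if for every $r$ there is $s$ satisfying \eqref{EqCo}; in that case $f(X)^K=Y$. Coarse equivalences are coarse quotients, and coarse quotients are closed under composition \cite[Proposition 2.5]{ZhQuo}, \cite[Proposition 3.1]{Br}.

\subsection{Uniform Roe algebras}
For a bounded operator $a$ on $\ell_2(X)$, put $a(x',x)=\langle a\delta_x,\delta_{x'}\rangle$ and $\propg(a)=\sup\{d(x,x'):a(x',x)\ne0\}$. The matrix unit $e_{xx'}$ sends $\delta_x$ to $\delta_{x'}$, the projection onto $\ell_2(E)$ is $\chi_E$, and $\ell_\infty(X)$ acts diagonally. Infinite sums of operators are taken in the strong topology. An \emph{embedding} is an injective $*$-homomorphism. By the Schur test, a matrix with at most $N$ nonzero entries in each row and column, all of modulus at most $c$, has norm at most $Nc$.

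About Cartan subalgebras we only use that they are maximal abelian and that $\ell_\infty(Y)\subset\cstu(Y)$ is one \cite[Proposition 4.10]{WW}.

A set of operators is \emph{equi-approximable} if for every $\eps>0$ there is $s$ such that each of its members is within $\eps$ of an operator of propagation at most $s$. The following combines \cite[Theorem 4.3 and Proposition 3.3]{BFV}; the latter rests on \cite[Lemma 4.9]{BF}.

\begin{theorem}\label{ThmBFV}
Let $\Phi:\cstu(X)\to\cstu(Y)$ be an embedding which sends compact operators to compact operators, and let $p=\sum_x\Phi(e_{xx})$. Then $p\in\cstu(Y)$, and for every $r$ the set $\{p\Phi(a)p:\|a\|\le1,\ \propg(a)\le r\}$ is equi-approximable.
\end{theorem}

We will also use the iteration from the proof of the open mapping theorem.

\begin{lemma}\label{LemIter}
Let $T:E\to F$ be a bounded operator between Banach spaces, $F_0\subset F$ a closed subspace, and $C>0$. Suppose that for every $b$ in a dense subset of the unit ball of $F_0$ there is $a\in E$ with $\|a\|\le C$, $Ta\in F_0$ and $\|b-Ta\|\le1/2$. Then every $b\in F_0$ equals $Ta$ for some $a$ with $\|a\|\le3C\|b\|$.
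\end{lemma}

\begin{proof}
For every $b\in F_0$ there is $a$ with $\|a\|\le C\|b\|$, $Ta\in F_0$ and $\|b-Ta\|\le\frac23\|b\|$. Repeat with $b-Ta$ and sum the resulting series.
\end{proof}

\section{Framed coarse quotients and geometry preservation}

Given $n\in\N$, we write $W=X\times[n]$ and let $\bar w\in X$ be the first coordinate of $w\in W$.

\begin{definition}\label{DefFramed}
A \emph{framed map of rank $n$} from $X$ to $Y$ consists of an injection $f:W\to Y$ and vectors $\xi=(\xi_w)_{w\in W}$ such that $(\xi_{(x,i)})_{i\in[n]}$ is an orthonormal basis of $\C^n$ for every $x$. It is \emph{bijective} if $f$ is. It is a \emph{framed coarse quotient} if the following hold.
\begin{itemize}
\item[(Q1)] For all $r,\eps>0$ there is $s$ such that $|\langle\xi_w,\xi_z\rangle|\le\eps$ whenever $d(\bar w,\bar z)\le r$ and $\partial(f(w),f(z))>s$.
\item[(Q2)] There is $K\ge1$ such that for all $r,\eps>0$ there is $s$ with the following property. If $w\in W$, $y\in Y$ and $\partial(f(w),y)\le r$, then $\xi_w$ is within $\eps$ of a linear combination, with coefficients of modulus at most $K$, of the vectors $\xi_z$ for which $d(\bar z,\bar w)\le s$ and $\partial(f(z),y)\le K$.
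\end{itemize}
\end{definition}

For $n=1$ the $\xi_w$ are unimodular scalars. Then (Q1) says that $f$ is coarse, and (Q2) says that $f$ is $K$-co-coarse for some $K$.

A framed map gives an isometry $u_{f,\xi}:\ell_2(X)\otimes\C^n\to\ell_2(Y)$, $\delta_{\bar w}\otimes\xi_w\mapsto\delta_{f(w)}$. We put $\Phi_{f,\xi}(a)=u_{f,\xi}(a\otimes1)u_{f,\xi}^*$, so that
\begin{equation}\label{EqEntries}
\Phi_{f,\xi}(a)(f(z),f(w))=a(\bar z,\bar w)\langle\xi_w,\xi_z\rangle.
\end{equation}
If (Q1) holds, then $\Phi_{f,\xi}$ is a strongly continuous embedding $\cstu(X)\to\cstu(Y)$. Indeed, if $\propg(a)\le r$ and $s$ is as in (Q1), then deleting the entries of $\Phi_{f,\xi}(a)$ at distance greater than $s$ changes it by at most $\eps nN_X(r)\|a\|$.

\begin{proposition}\label{PropCover}
Let $(f,\xi)$ be a framed coarse quotient, and give $W$ the metric
\[\rho(w,z)=d(\bar w,\bar z)+\partial(f(w),f(z)).\]
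Then $(W,\rho)$ is u.l.f., and both $f:W\to Y$ and the projection $W\to X$ are coarse quotients.
\end{proposition}

\begin{proof}
Both maps are $1$-Lipschitz, and $W$ is u.l.f. because $f$ is injective. Suppose $\partial(f(w),y)\le r$. For $\eps=1/2$ the combination in (Q2) is nonempty, so there is $z$ with $\partial(f(z),y)\le K$ and $\rho(w,z)\le s+r+K$. Thus $f$ is $K$-co-coarse.

Suppose $d(\bar w,x)\le r$. Some $z$ with $\bar z=x$ satisfies $|\langle\xi_w,\xi_z\rangle|\ge n^{-1/2}$. Then (Q1), for a fixed $\eps<n^{-1/2}$, gives $\rho(w,z)\le r+s$. So the projection is $0$-co-coarse.
\end{proof}

The next statement is assembled from known results.

\begin{proposition}\label{PropGeo}
Let $g:V\to Z$ be a uniformly finite-to-one coarse quotient between u.l.f. metric spaces. Then $\asdim V=\asdim Z$, and each of the other three properties in Corollary \ref{CorC} holds for $V$ if and only if it holds for $Z$.
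\end{proposition}

\begin{proof}
The three properties pass from $V$ to $Z$ by \cite[Corollary 3.7]{Br}. Property A pulls back along uniformly finite-to-one coarse maps; see the proof of \cite[Corollary 1.3]{BFV}. So do the other two. Indeed, sufficiently separated sets have $r$-separated preimages. Moreover, the preimages of uniformly bounded sets have uniformly bounded cardinality, so their $r$-connected components are uniformly bounded.

K. Austin and \v Z. Virk proved that a coarse, coarsely surjective, coarsely $m$-to-$1$ and coarsely open map between proper metric spaces preserves asymptotic dimension \cite[Section 5.2]{AV}. Write $|\cdot|$ for the distance to a base point. For $g$ to be coarsely open it suffices that for each nondecreasing unbounded $\varphi\ge0$ there be a nondecreasing unbounded $\psi\ge0$ with
\[B\big(g(w),\psi(|g(w)|)\big)\subset g\big(B(w,\varphi(|w|))\big)\quad\text{for all }w\in V.\]
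Let $g$ be $K$-co-coarse. After composing $g$ with a nearest point map onto a maximal $(2K+1)$-separated subset of $Z$, we may assume $K=0$. Then $\psi$ exists, because $|w|\to\infty$ as $|g(w)|\to\infty$. Finally, $g$ is coarsely $m$-to-$1$ for some $m$ by \cite[Proposition 3.3]{Br}.
\end{proof}

\section{Embeddings induced by coarse quotients}

In this section we show that bijective framed coarse quotients induce module-finite embeddings. This is enough for strong coboundedness.

\begin{lemma}\label{LemFinite}
A module-finite embedding $\Phi:\cstu(X)\to\cstu(Y)$ has strongly-cobounded range.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be generators. By the open mapping theorem there is $C$ such that every contraction is $\sum_i\Phi(a_i)b_i$ with $\|a_i\|\le C$. Choose $c_i$ of finite propagation with $\|b_i-c_i\|\le1/(2mC)$. By Lemma \ref{LemIter}, every contraction is $\sum_i\Phi(a_i)c_i$ with $\|a_i\|\le3C$. Now take adjoints.
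\end{proof}

We begin with rank one, viewing a bijection as a pair of metrics on one set. It is easy to decompose a single operator of finite propagation as required; the difficulty is to bound the pieces independently of the propagation. We do this by lifting operators to a covering space modulo an ideal, a device familiar from the index theory of expanders (see \cite{WY}).

\begin{proposition}\label{PropTwoMetrics}
Let $\rho$ and $\partial$ be u.l.f. metrics on $Y$ such that the identity $(Y,\rho)\to(Y,\partial)$ is a coarse quotient. Then the inclusion of $A=\cstu(Y,\rho)$ in $B=\cstu(Y,\partial)$ is module-finite.
\end{proposition}

\begin{proof}
Let the identity be $K$-co-coarse and put $D_y=B_\partial(y,K)$. There is a nondecreasing function $\gamma$ such that
\begin{equation}\label{EqGamma}
\partial(z,y)\le r\quad\text{implies}\quad\rho(z,D_y)\le\gamma(r).
\end{equation}
Partition $\{(y,z):z\in D_y\}$ into the graphs of a finite family $\cT$ of partial bijections. For $t\in\cT$, let $v_t\delta_y=\delta_{t(y)}$ on the domain of $t$ and $v_t\delta_y=0$ elsewhere. We will show that $B=\sum_{t\in\cT}Av_t$.

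For $j\ge0$, let $\sI_j$ consist of the sets $S\subset Y$ for which there is $R$ such that every $D_y$, $y\in S$, is covered by $j$ sets of $\rho$-diameter at most $R$. This family is closed under subsets and finite unions. It is also closed under $\partial$-neighborhoods: if $\partial(y',y)\le r$, then $D_{y'}$ lies within $\rho$-distance $\gamma(r+K)$ of $D_y$. Hence
\[I_j=\overline{\textstyle\bigcup_{S\in\sI_j}\chi_SB\chi_S}\]
is an ideal of $B$. We have $I_0=0$, $I_{j-1}\subset I_j$, and $I_j=B$ for $j=\sup_y|D_y|$. So it suffices to prove that $I_j\subset\sum_tAv_t+I_{j-1}$ for $j\ge1$. By Lemma \ref{LemIter}, applied to $I_j/I_{j-1}\subset B/I_{j-1}$, this follows from the next assertion.
\begin{itemize}
\item[$(*)$] If $S\in\sI_j$ and $b\in\chi_SB\chi_S$ is a contraction, then there are $a_t\in A$ with $\|a_t\|\le2j$ and $b-\sum_ta_tv_t\in I_{j-1}$.
\end{itemize}

Fix $S\in\sI_j$, with constant $R$. For $y\in S$ choose $\tau_1(y),\dots,\tau_j(y)\in D_y$ such that $\tau_1(y)=y$ and $D_y\subset\bigcup_iB_\rho(\tau_i(y),R)$. For every $L$, the set
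\[S_L=\{y\in S:\rho(\tau_i(y),\tau_l(y))\le L\text{ for some }i\ne l\}\]
belongs to $\sI_{j-1}$. Put $\beta(r)=\gamma(r+K)+R$. By \eqref{EqGamma} and the triangle inequality, we have the following.
\begin{itemize}
\item[$(**)$] Let $y,z\in S$, $\partial(y,z)\le r$ and $L\ge\beta(r)$. For every $i$ there is $l$ with $\rho(\tau_i(y),\tau_l(z))\le L$, and $l$ is unique if $z\notin S_{2L}$.
\end{itemize}

Give $\tilde S=S\times[j]$ the metric in which distinct points $(y,i)$ and $(z,l)$ are at distance $1+\rho(\tau_i(y),\tau_l(z))$. This space is u.l.f., and the projection $\tilde S\to(Y,\partial)$ is coarse. Let $\tilde A=\cstu(\tilde S)$. Let $J$ be the closure of the union of the corners $\chi_{S'\times[j]}\tilde A\chi_{S'\times[j]}$, over all $S'\subset S$ in $\sI_{j-1}$. As before, $J$ is an ideal.

For $b\in\chi_SB\chi_S$ and $L>0$, define $b^L\in\tilde A$ by
\[b^L((z,l),(y,i))=\begin{cases}b(z,y)&\text{if }\rho(\tau_i(y),\tau_l(z))\le L,\\0&\text{otherwise.}\end{cases}\]
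Suppose that $b$ has $\partial$-propagation at most $r$ and $L'\ge L\ge\beta(r)$. By $(**)$, the matrices $b^L$ and $b^{L'}$ agree in the rows $(z,l)$ with $z\notin S_{2L'}$. So $\Lambda(b)=b^L+J$ is independent of $L$ for large $L$.

\begin{claim}
$\Lambda$ is a $*$-homomorphism from the algebra of operators of finite $\partial$-propagation in $\chi_SB\chi_S$ to $\tilde A/J$.
\end{claim}

\begin{proof}
Only multiplicativity needs an argument. Let $b$ and $c$ have propagation at most $r$, and let $L\ge\beta(2r)$. Consider a column $(y,i)$ with $\partial(y,S_{3L})>2r$, and points $w,z\in S$ with $b(z,w)c(w,y)\ne0$. By $(**)$ there are unique $m$, $l$ and $l'$ with
\[\rho(\tau_i(y),\tau_m(w))\le L,\quad\rho(\tau_m(w),\tau_l(z))\le L,\quad\rho(\tau_i(y),\tau_{l'}(z))\le L.\]
Since $z\notin S_{3L}$, we have $l=l'$. Thus $b(z,w)c(w,y)$ contributes exactly once to this column of $b^Lc^L$ and exactly once to this column of $(bc)^L$, both times in row $(z,l)$. The two operators agree on all such columns, so their difference is in $J$.
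\end{proof}

Define $s_i:\ell_2(Y)\to\ell_2(\tilde S)$ by $s_i\delta_y=\delta_{(y,i)}$ for $y\in S$ and $s_i\delta_y=0$ otherwise. For $c\in\tilde A$ put $\Pi(c)=\sum_is_1^*cs_i$. Then $\Pi(c)=\sum_ta_t(c)v_t$, where
\[a_t(c)=\sum_{i=1}^js_1^*cs_i\,\chi_{\{y\in S:\,\tau_i(y)=t(y)\}}\,v_t^*.\]
We have $\|a_t(c)\|\le j\|c\|$. Since $\tau_1$ is the identity, the $\rho$-propagation of $a_t(c)$ is at most $\propg(c)$. By continuity, $a_t(c)\in A$ for all $c\in\tilde A$. In particular $\Pi$ is a bounded map $\tilde A\to B$, and $\Pi(J)\subset I_{j-1}$.

If $b$ has propagation at most $r$ and $L\ge\beta(r)$, then for $y,z\in S$,
\[\Pi(b^L)(z,y)=b(z,y)\cdot|\{i:\rho(\tau_i(y),\tau_1(z))\le L\}|.\]
By $(**)$ this equals $b(z,y)$ for $y\notin S_{2L}$. So $b-\Pi(b^L)\in I_{j-1}$.

The map $\Lambda$ need not be bounded, so we work with the closure $\Gamma$ of its graph in $\chi_SB\chi_S\oplus\tilde A/J$. This is a \cstar-algebra, and by continuity $b-\Pi(c)\in I_{j-1}$ whenever $(b,c+J)\in\Gamma$. The coordinate map $\Gamma\to\chi_SB\chi_S$ is a $*$-homomorphism with dense range, hence a quotient map. So for every contraction $b\in\chi_SB\chi_S$ there is $c\in\tilde A$ with $\|c\|\le2$ and $(b,c+J)\in\Gamma$. The operators $a_t(c)$ satisfy $(*)$.
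\end{proof}

For higher rank we need some notation. Given a framed map $(f,\xi)$ and $r>0$, an \emph{$r$-system} is a finite family $\cT$ of partial maps from $Y$ to $W$ such that their graphs partition $\{(y,w):\partial(y,f(w))\le r\}$ and each map $y\mapsto\overline{t(y)}$ is injective. One exists by greedy coloring, since a pair $(y,w)$ in this set shares $y$ or $\bar w$ with boundedly many others. For $t\in\cT$ we let $v_t\delta_y=\delta_{f(t(y))}$ on the domain of $t$ and $v_t\delta_y=0$ elsewhere.

\begin{theorem}\label{ThmConverse}
If $(f,\xi)$ is a bijective framed coarse quotient, then $\Phi_{f,\xi}$ is module-finite.
\end{theorem}

\begin{proof}
Identify $W$ with $Y$ by $f$, and $\ell_2(X)\otimes\C^n$ with $\ell_2(Y)$ by $u_{f,\xi}$. Thus $\delta_y=\delta_{\bar y}\otimes\xi_y$ and $\Phi_{f,\xi}(a)=a\otimes1$. Let $\rho$ be the metric of Proposition \ref{PropCover}, let $K$ be as in (Q2), and let $\cT$ be a $K$-system. We claim that every contraction $b\in\cstu(Y,\rho)$ is a norm limit of sums
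\begin{equation}\label{EqSums}
\sum_{t\in\cT}(a_t\otimes1)v_t,\qquad a_t\in\cstu(X),\quad\|a_t\|\le n^3K.
\end{equation}
This suffices. By Propositions \ref{PropCover} and \ref{PropTwoMetrics} and the open mapping theorem, there are $c_1,\dots,c_m$ and $C$ such that every contraction in $\cstu(Y,\partial)$ is $\sum_ib_ic_i$ with $b_i\in\cstu(Y,\rho)$ and $\|b_i\|\le C$. By the claim and Lemma \ref{LemIter}, the operators $v_tc_i$ are then generators.

Let $T=(T_y)_{y\in Y}$ be a bounded family of linear maps $\C^n\to\C^n$, or of functionals on $\C^n$. Define $T\cdot b$ by $(T\cdot b)\delta_y=(1\otimes T_y)b\delta_y$. Expanding the $T_y$ in matrix units $E_{il}$ gives $T\cdot b=\sum_{i,l}(1\otimes E_{il})bD_{il}$ with $D_{il}$ diagonal, so
\begin{equation}\label{EqDot}
\|T\cdot b\|\le n^2\|b\|\sup_y\|T_y\|.
\end{equation}

To prove the claim, we may assume that $b$ has $\rho$-propagation at most some $r$. Fix $\eps>0$ and take $s$ from (Q1). Put
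\[F_y=\{w:\bar w=\bar y,\ \partial(w,y)\le r+s\},\qquad Q_y=\sum_{w\in F_y}\langle\,\cdot\,,\xi_w\rangle\xi_w.\]
If $\rho(z,y)\le r$, $\bar w=\bar y$ and $w\notin F_y$, then $|\langle\xi_z,\xi_w\rangle|\le\eps$. Hence $\|(1-Q_y)\xi_z\|\le n\eps$ whenever $b(z,y)\ne0$. Since
\[(b-Q\cdot b)\delta_y=\sum_zb(z,y)\,\delta_{\bar z}\otimes(1-Q_y)\xi_z,\]
the $(z,y)$ entry of $b-Q\cdot b$ has modulus at most $n^2\eps$, and it vanishes unless $d(\bar z,\bar y)\le r$. Therefore $\|b-Q\cdot b\|\le n^3N_X(r)\eps$.

Now apply (Q2) to $r+s$ and $\eps$, obtaining $s'$. For $w\in F_y$ there are scalars $\alpha_{ywz}$, $z\in B_\partial(y,K)$, of modulus at most $K$, such that $\|\xi_w-\sum_z\alpha_{ywz}\xi_z\|\le\eps$ and $\alpha_{ywz}=0$ unless $d(\bar z,\bar y)\le s'$. Put
\[\phi_{yz}=\sum_{w\in F_y}\alpha_{ywz}\langle\,\cdot\,,\xi_w\rangle,\qquad Q'_y=\sum_z\phi_{yz}(\cdot)\,\xi_z.\]
Then $\|\phi_{yz}\|\le nK$ and $\|Q_y-Q_y'\|\le n\eps$. For $t\in\cT$ define $a_t$ by
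\[a_t\delta_{\overline{t(y)}}=(1\otimes\phi_{y,t(y)})b\delta_y\quad\text{for $y$ in the domain of $t$},\]
and by zero on the other basis vectors. Then $\propg(a_t)\le r+s'$, and $\|a_t\|\le n^3K$ by \eqref{EqDot}. Finally, $\sum_t(a_t\otimes1)v_t=Q'\cdot b$, which is within $n^3(N_X(r)+1)\eps$ of $b$. So $b$ is a limit of sums \eqref{EqSums}.
\end{proof}

\section{Characterization of strongly-cobounded embeddings}

Until the end of Proposition \ref{PropQ}, we fix an embedding $\Phi:\cstu(X)\to\cstu(Y)$ whose range is strongly-cobounded with constant $k$. Put $N=N_Y(k)$, $P_x=\Phi(e_{xx})$ and $p=\sum_xP_x$. Every sum $\sum_ic_i\Phi(a_i)$ vanishes on the range of $1-\Phi(1)$, so $\Phi$ is unital.

The range of $p$ is the essential subspace of the restriction of $\Phi$ to the ideal of compact operators. By the representation theory of that ideal, $p$ commutes with the range of $\Phi$, and there are a Hilbert space $M\ne0$ and an isometry $u:\ell_2(X)\otimes M\to\ell_2(Y)$ with
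\begin{equation}\label{EqU}
uu^*=p,\qquad\Phi(a)u=u(a\otimes1)\quad\text{for all }a\in\cstu(X).
\end{equation}

\begin{lemma}\label{LemRank}
The common rank $n=\dim M$ of the projections $P_x$ is at most $k^6N$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. Let $e\ne0$ be a projection commuting with the range of $\Phi$, let $\zeta$ be a unit vector in its range, and let $b=\langle\,\cdot\,,\zeta\rangle\delta_y\in\cstu(Y)$. If $\propg(c)\le k$, then $e_{yy}c\Phi(a)e=e_{yy}c\chi_{B(y,k)}e\Phi(a)$. Strong coboundedness therefore gives
\[1=\|e_{yy}be\|\le k^3\|\chi_{B(y,k)}e\|.\]
So $\Tr(\chi_{B(y,k)}e)\ge k^{-6}$, and an orthogonal family of such projections has at most $k^6N$ members. Apply this to the projections $u(1\otimes q)u^*$, where $q$ runs over an orthogonal family of rank one projections on $M$.
\end{proof}

We identify $M$ with $\C^n$. By Lemma \ref{LemRank}, $\Phi$ preserves compact operators, so Theorem \ref{ThmBFV} applies.

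\begin{lemma}\label{LemAverage}
If $(E_x)_{x\in X}$ are pairwise disjoint, possibly empty, subsets of $Y$, then $\sum_xP_x\chi_{E_x}\in\cstu(Y)$.
\end{lemma}

\begin{proof}
For finite $F\subset X$, the operator $\sum_{x\in F}P_x\chi_{E_x}$ is the average of
\[\Big(\sum_{x\in F}\lambda_xP_x\Big)\Big(\sum_{x\in F}\lambda_x\chi_{E_x}\Big)\]
over $\lambda\in\{\pm1\}^F$. By Theorem \ref{ThmBFV}, these products form an equi-approximable set as $F$ and $\lambda$ vary. Equi-approximability passes to weakly closed convex hulls, because the operators of propagation at most $s$ form a weakly closed subspace and closed balls are weakly compact.
\end{proof}

Next we show that a unit vector in the range of some $P_x$ cannot have only small coordinates. Such a vector would allow a random test of strong coboundedness, based on the following lemma.

\begin{lemma}\label{LemRandom}
Given $m\in\N$, $\theta\in(0,1)$ and a finite $F\subset Y$, there is $\eta>0$ with the following property. If $Q$ is a projection on $\ell_2(Y)$ of rank at most $m$ and $\zeta$ is a unit vector with $\|\zeta\|_\infty\le\eta$, then there is a finite $E\subset Y\setminus F$ with
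\[\|\chi_E\zeta\|^2\ge\theta/2\qquad\text{and}\qquad\|\chi_{E^k}Q\|^2\le2N\theta.\]
\end{lemma}

\begin{proof}
Let $\alpha=\theta^2/(4m)$, and choose $\eta\le\theta/8$ with $(|F|+Nm/\alpha)\eta^2<1/4$. The positive operators $T_y=Q\chi_{B(y,k)}Q$ satisfy $\sum_yT_y\le NQ$, so $\sum_y\Tr(T_y)\le Nm$. Hence $\Tr(T_y)>\alpha$ for at most $Nm/\alpha$ points $y$. So there is a finite $Y_0\subset Y\setminus F$ such that $\|\chi_{Y_0}\zeta\|^2\ge3/4$ and $\Tr(T_y)\le\alpha$ for all $y\in Y_0$.

Put each point of $Y_0$ in $E$ independently with probability $\theta$, and let $T=\sum_{y\in E}T_y$. Then $\|\mathbb ET\|\le N\theta$ and, in the Hilbert--Schmidt norm,
\[\mathbb E\|T-\mathbb ET\|_2^2\le\sum_{y\in Y_0}\Tr(T_y)^2\le\alpha Nm\le(N\theta)^2/4.\]
So $\|T\|\le2N\theta$ with probability at least $3/4$. The random variable $\|\chi_E\zeta\|^2$ has mean at least $3\theta/4$ and variance at most $\eta^2$, so it is at least $\theta/2$ with probability at least $3/4$. Choose $E$ for which both events occur, and note that $Q\chi_{E^k}Q\le T$.
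\end{proof}

\begin{proposition}\label{PropNoGhost}
There is $\delta>0$ such that $\|\zeta\|_\infty\ge\delta$ for every $x\in X$ and every unit vector $\zeta$ in the range of $P_x$.
\end{proposition}

\begin{proof}
Suppose not, and fix $\theta\in(0,1)$. Since the $P_x$ have finite rank, the conclusion still fails after finitely many points of $X$ are discarded. The rank of $\Phi(\chi_{B(x,j)})$ is at most $nN_X(j)$, whatever $x$ is. So Lemma \ref{LemRandom} lets us choose inductively distinct points $x_j$, unit vectors $\zeta_j$ in the range of $P_{x_j}$, and pairwise disjoint finite sets $E_j\subset Y$ such that
\[\|\chi_{E_j}\zeta_j\|\ge\sqrt{\theta/2}\qquad\text{and}\qquad\|\chi_{E_j^k}\Phi(\chi_{B(x_j,j)})\|\le\kappa,\quad\text{where }\kappa=\sqrt{2N\theta}.\]

By Lemma \ref{LemAverage}, $b=\kappa^{-1}\sum_j\chi_{E_j}P_{x_j}$ belongs to $\cstu(Y)$. The summands $\chi_{E_j}P_{x_j}$ have orthogonal initial spaces, orthogonal ranges and norm at most $\kappa$. So $b$ is a contraction, and
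\[\|\chi_{E_j}bP_{x_j}\|\ge\kappa^{-1}\sqrt{\theta/2}=\frac1{2\sqrt N}\quad\text{for all }j.\]
On the other hand, let $a\in\cstu(X)$ and $\propg(c)\le k$. We have $\chi_{E_j}c=\chi_{E_j}c\chi_{E_j^k}$ and $\|(1-\chi_{B(x_j,j)})ae_{x_jx_j}\|\to0$. Therefore
\[\limsup_j\|\chi_{E_j}c\Phi(a)P_{x_j}\|\le\kappa\|c\|\|a\|.\]
Strong coboundedness, applied to $b$, gives $1/(2\sqrt N)\le k^3\sqrt{2N\theta}$. This is false for small $\theta$.
\end{proof}

\begin{proposition}\label{PropNormal}
There is a framed map $(f,\xi)$ of rank $n$ such that $v=uu_{f,\xi}^*$ belongs to $\cstu(Y)$. If $p=1$, it can be chosen bijective.
\end{proposition}

\begin{proof}
For each $x$ we choose points $h(x,i)\in Y$ and an orthonormal basis $(\zeta_{(x,i)})_{i\in[n]}$ of the range of $P_x$, by induction on $i$. Let
\[P_{x,i}=P_x-\sum_{l<i}\langle\,\cdot\,,\zeta_{(x,l)}\rangle\zeta_{(x,l)}.\]
By Proposition \ref{PropNoGhost} there is $h(x,i)$ with $\|P_{x,i}\delta_{h(x,i)}\|\ge\delta$. Let $\zeta_{(x,i)}$ be the normalization of $P_{x,i}\delta_{h(x,i)}$.

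The family $(\zeta_w)_{w\in W}$ is orthonormal and $\langle\zeta_w,\delta_{h(w)}\rangle\ge\delta$. By Bessel's inequality the fibers of $h:W\to Y$ have at most $\delta^{-2}$ points. So we can partition $X$ into finitely many sets $S$, on each of which all the maps $h(\cdot,i)$ are injective. For such an $S$, consider the partial isometries
\[V_{S,i}=\sum_{x\in S}\langle\,\cdot\,,\delta_{h(x,i)}\rangle\zeta_{(x,i)}.\]
They belong to $\cstu(Y)$, by induction on $i$. Indeed,
\[\Big(1-\sum_{l<i}V_{S,l}V_{S,l}^*\Big)\sum_{x\in S}P_x\chi_{\{h(x,i)\}}=\sum_{x\in S}P_{x,i}\chi_{\{h(x,i)\}}\]
is in $\cstu(Y)$ by Lemma \ref{LemAverage}, and multiplying it on the right by a diagonal operator of norm at most $1/\delta$ gives $V_{S,i}$.

Let $U:\ell_2(W)\to\ell_2(Y)$ be the isometry $\delta_w\mapsto\zeta_w$. Call a bounded operator $T:\ell_2(W)\to\ell_2(Y)$ \emph{controlled} if there is $r$ such that each $T\delta_w$ is supported in $B(h(w),r)$. Since
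\[U=\sum_{S,i}V_{S,i}u_h\chi_{S\times\{i\}},\qquad\text{where }u_h\delta_w=\delta_{h(w)},\]
the operator $U$ is a norm limit of controlled operators.

Choose a controlled $T$, with constant $r$, such that $\|T-U\|<1$. Then $T$ is injective and maps $\ell_2(F)$ into $\ell_2(h(F)^r)$. So $|F|\le|h(F)^r|$ for all finite $F\subset W$. By Hall's marriage theorem, the locally finite bipartite graph $\{(w,y):\partial(h(w),y)\le r\}$ contains the graph of an injection $f:W\to Y$. If $p=1$, then $U$ is unitary and $T^*$ is injective too. The same argument then gives an injection $Y\to W$ along the same graph, and the Schr\"oder--Bernstein construction lets us take $f$ bijective.

Since $f$ is at bounded distance from $h$, the operator $T'u_f^*$ has finite propagation for every controlled $T'$. So $Uu_f^*\in\cstu(Y)$. Define $\xi_w$ by $\zeta_w=u(\delta_{\bar w}\otimes\xi_w)$. Then $(f,\xi)$ is a framed map and $uu_{f,\xi}^*=Uu_f^*$.
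\end{proof}

\begin{proposition}\label{PropQ}
The framed map of Proposition \ref{PropNormal} is a framed coarse quotient.
\end{proposition}

\begin{proof}
Write $\Phi_0=\Phi_{f,\xi}$ and $q=\chi_{f(W)}$. By \eqref{EqU},
\begin{equation}\label{EqV}
v^*v=q,\qquad vv^*=p,\qquad v^*\Phi(a)=\Phi_0(a)v^*,\qquad\Phi_0(a)=v^*\Phi(a)v.
\end{equation}
Since $v\in\cstu(Y)$, Theorem \ref{ThmBFV} shows that $\{\Phi_0(e_{xx'}):d(x,x')\le r\}$ is equi-approximable for each $r$. By \eqref{EqEntries}, this gives (Q1).

Choose $c=qc$ of finite propagation with $\|c-v^*\|\le1/(4k^3)$. Put $K_0=\propg(c)+k$ and let $\cT$ be a $K_0$-system. Every $c'=qc'$ of propagation at most $K_0$ can be written as
\[c'=\sum_{t\in\cT}\Phi_0(\lambda_t)v_t,\qquad\lambda_t\in\ell_\infty(X),\quad\|\lambda_t\|\le\|c'\|,\]
by taking $\lambda_t(\overline{t(y)})=c'(f(t(y)),y)$ and $\lambda_t=0$ elsewhere.

Let $b\in q\cstu(Y)$ be a contraction. Applying strong coboundedness to $(vb)^*$ and taking adjoints, we find $a_i$ and $c_i$, $i\le k$, of norm at most $k$, with $\propg(c_i)\le k$ and $\|vb-\sum_i\Phi(a_i)c_i\|\le1/4$. By \eqref{EqV},
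\[\Big\|b-\sum_i\Phi_0(a_i)cc_i\Big\|\le1/2.\]
Expand each $cc_i$ as above and use Lemma \ref{LemIter}. We obtain $C$ such that every contraction in $q\cstu(Y)$ equals $\sum_{t\in\cT}\Phi_0(a_t)v_t$ for some $a_t\in\cstu(X)$ with $\|a_t\|\le C$.

Now fix $r,\eps>0$ and an $r$-system $\cT'$. For $t'\in\cT'$ write $v_{t'}=\sum_t\Phi_0(a_{t',t})v_t$ with $\|a_{t',t}\|\le C$. There is $s$ such that the entries of these finitely many operators $a_{t',t}$ at distance greater than $s$ have modulus at most $\eps/|\cT|$. If $\partial(f(w),y)\le r$, then $w=t'(y)$ for some $t'$. Evaluating $u_{f,\xi}^*v_{t'}\delta_y\in\ell_2(X)\otimes\C^n$ at $\bar w$ gives
\[\xi_w=\sum_ta_{t',t}\big(\bar w,\overline{t(y)}\big)\,\xi_{t(y)},\]
where the sum is over those $t\in\cT$ defined at $y$. Discarding the terms with $d(\bar w,\overline{t(y)})>s$ costs at most $\eps$. So (Q2) holds with $K=\max(K_0,C)$.
\end{proof}

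\begin{proof}[Proof of Theorem \ref{ThmB}]
Part (1) follows from Lemma \ref{LemRank}, Propositions \ref{PropNormal} and \ref{PropQ}, and \eqref{EqV}. For (2), assume (a). Strong continuity gives $p=\Phi(1)=1$. So $f$ can be taken bijective, $v$ is then unitary, and (c) holds. Inner automorphisms preserve module-finiteness, so (c)$\Rightarrow$(b) follows from Theorem \ref{ThmConverse}. Finally, (b)$\Rightarrow$(a) is Lemma \ref{LemFinite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
It suffices to prove the last assertion. A map $\Ad(vu_f)$ as in the statement is irreducible and sends $\ell_\infty(X)$ onto the Cartan subalgebra $v\ell_\infty(Y)v^*$. By Theorem \ref{ThmB}(2) it is module-finite and has strongly-cobounded range.

Conversely, let $\Phi$ be as in (2), (3) or (4). By Lemma \ref{LemFinite} its range is strongly-cobounded in all three cases. We check that $n=1$ and $p=1$. If $\Phi$ is irreducible, this is clear from \eqref{EqU}. Suppose instead that $\Phi(\ell_\infty(X))$ is maximal abelian in $\cstu(Y)$. A rank one subprojection of $P_x$ commutes with this algebra, so it lies in it and must equal $P_x$. Thus $n=1$. Likewise $1-p$, which is in $\cstu(Y)$ by Theorem \ref{ThmBFV}, equals $\Phi(\chi_S)$ for some $S\subset X$. It annihilates every $P_x$, so $S=\emptyset$.

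Hence $\Phi=\Ad(u)$ is strongly continuous, and Theorem \ref{ThmB}(2) applies with $n=1$. The phases $\xi_x$ can be absorbed into $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
Combine Theorem \ref{ThmB}(1) with Propositions \ref{PropCover} and \ref{PropGeo}.
\end{proof}

\section{Cobounded embeddings without coarse quotients}

By \cite[Theorem 1.2]{Br}, cobounded range is enough to give a coarse quotient when $\Phi(\ell_\infty(X))=\ell_\infty(Y)$. The first example shows that this fails if equality holds only up to an inner automorphism.

\begin{proof}[Proof of Theorem \ref{ThmD}(1)]
Let $X=\{m^2:m\in\N\}$ and $Y=\Z$. For each $s$ there is $x\in X$ with $B(x,s)=\{x\}$, so no map $X\to\Z$ satisfies \eqref{EqCo} with $r=K+1$. On the other hand, every bijection $f:X\to\Z$ is coarse. Fix one.

Let $S$ be the bilateral shift. Consider the unitary
\[v=\exp\big(i(S+S^*)/2\big)=\sum_{m\in\Z}i^{|m|}J_{|m|}(1)S^m\in\cstu(\Z),\]
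where $J_m$ is the Bessel function. For $m\ge0$,
\[J_m(1)=\sum_{l\ge0}\frac{(-1)^l}{l!\,(l+m)!\,2^{2l+m}}>0,\]
since the terms alternate and strictly decrease in modulus. The embedding $\Phi=\Ad(vu_f)$ is irreducible, and $\Phi(\ell_\infty(X))=v\ell_\infty(\Z)v^*$ is a Cartan subalgebra.

Let $E$ be the closed span of $\ell_\infty(\Z)v\ell_\infty(\Z)$. For $|z|=1$ let $D_z\delta_j=z^j\delta_j$. The function $z\mapsto D_zvD_z^*$ is norm continuous with values in $E$, and its $m$th Fourier coefficient is a nonzero multiple of $S^m$. So $E=\cstu(\Z)$. The closed span of $\ell_\infty(\Z)\Phi(\ell_\infty(X))$ is then $Ev^*=\cstu(\Z)$, so the range of $\Phi$ is cobounded.
\end{proof}

The second example comes from a common double cover of two graphs, each with two vertices of degree three. The \emph{theta graph} has three edges joining its vertices. The \emph{dumbbell} has a loop at each vertex and a bridge joining them.

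\begin{proof}[Proof of Theorem \ref{ThmD}(2)]
Let $G\subset\mathbb S^2$ be the union of a small circle centered on the equator, the antipodal circle, and the two arcs of the equator which join them. This is a graph with four vertices and six edges. Let $\sigma$ be the antipodal map on $G$. Let $\tau$ be the involution of $G$ which rotates each circle by a half-turn and exchanges the two arcs isometrically. Neither has a fixed point. The quotient $G/\sigma$ is the theta graph, and $G/\tau$ is the dumbbell.

For $j\ge3$ let $G_j$ be the vertex set obtained by dividing each edge of $G$ into $j$ equal parts, with its graph metric. Let $(W,\rho)$ be the disjoint union of the $G_j$, where points of $G_i$ and $G_j$, $i\ne j$, are at distance $10(i+j)$. Then $\sigma$ and $\tau$ act freely on $W$ by isometries. Let $X=W/\sigma$ with the quotient metric, and identify the set $W$ with $X\times[2]$ so that $\bar w$ is the $\sigma$-orbit of $w$. Let $Y$ be the set $W$ with the metric
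\[\partial(w,z)=\min\{\rho(w,z),\,1+\rho(w,\tau z)\}.\]
These spaces are u.l.f., and $Y$ is coarsely equivalent to $Z=W/\tau$.

\smallskip\noindent\emph{The embedding.}
Identify $\mathbb S^2$ with the space of complex lines in $\C^2$, so that antipodal points are orthogonal lines. For $w\in W$, let $\xi_w$ be a unit vector in the line corresponding to $w$. With $f:W\to Y$ the identity, $(f,\xi)$ is a bijective framed map of rank two. Fix $r,\eps>0$. Since the mesh of $G_j$ in $\mathbb S^2$ tends to zero, we have the following.
\begin{itemize}
\item[$(\dagger)$] For all but finitely many pairs with $\rho(w,z)\le r$, the vector $\xi_w$ is within $\eps$ of a unimodular multiple of $\xi_z$.
\end{itemize}

Suppose $d(\bar w,\bar z)\le r$ and $\partial(w,z)>r$. Then $\rho(w,\sigma z)\le r$. Since $\xi_{\sigma z}\perp\xi_z$, $(\dagger)$ gives $|\langle\xi_w,\xi_z\rangle|\le\eps$ with finitely many exceptions. This proves (Q1).

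Suppose $\partial(w,y)\le r$. Then $\rho(w,z)\le r$ for some $z\in\{y,\tau y\}\subset B_\partial(y,1)$. So $(\dagger)$ gives the approximation in (Q2), with $s=r$, for all but finitely many pairs $(w,y)$. For the remaining pairs, write $\xi_w=\alpha\xi_y+\beta\xi_{\tau y}$ and enlarge $s$. By compactness of $G$, the angle between the lines $y$ and $\tau y$ is bounded below. So $|\alpha|$ and $|\beta|$ are bounded by a constant depending only on $G$, and (Q2) holds. By Theorem \ref{ThmB}(2), $\Phi_{f,\xi}$ has the required properties.

\smallskip\noindent\emph{There is no coarse quotient.}
Write $X=\bigsqcup_j\Theta_j$ and $Z=\bigsqcup_i\Delta_i$, where $\Theta_j=G_j/\sigma$ and $\Delta_i=G_i/\tau$. Call a vertex of degree three a \emph{branch point}. If there is a coarse quotient $X\to Y$, there is a coarse map $h:X\to Z$ which is $K$-co-coarse for some $K\in\N$. Choose $L\in\N$ such that $h$ sends adjacent vertices to points at distance at most $L$. Then choose $R\in\N$, put $\ell=LR+1$, and choose $C\in\N$, in such a way that for all $x$,
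\begin{align}
B(h(x),K+1)&\subset h(B(x,R))^K,\label{EqR}\\
B(h(x),\ell+2K+L)&\subset h(B(x,C))^K.\label{EqC}
\end{align}
Since $h(X)^K=Z$ and each $\Theta_j$ is connected, for every large $i$ there is $j$ with $h(\Theta_j)\subset\Delta_i$. Different $i$ give different $j$, so we may fix such a pair with both $i$ and $j$ very large compared with all the constants. By \eqref{EqR}, $h(\Theta_j)^K$ contains the neighbors of each of its points. Hence $h(\Theta_j)^K=\Delta_i$.

\begin{claim}
If $x\in\Theta_j$ and $h(x)$ is within $K+L$ of a branch point $o$, then $x$ is within $C$ of a branch point.
\end{claim}

\begin{proof}
Otherwise $B(x,C)$ is an arc of vertices of degree two. Its image lies within $K+L+LC$ of $o$, and a much larger ball around $o$ is a tripod. Apply \eqref{EqC} to the three points at distance $\ell+K$ from $o$. We get points $x_1,x_2,x_3$, in this order along the arc, whose images lie on three different legs at distance at least $\ell$ from $o$.

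Let $\varphi$ be the distance to $o$ on the leg containing $h(x_2)$, and zero on the other two legs. It is $1$-Lipschitz. Let $x^*$ maximize $\varphi\circ h$ on the subarc $[x_1,x_3]$. The maximum exceeds $LR$, while $\varphi\circ h$ vanishes at $x_1$ and $x_3$. So $B(x^*,R)\subset[x_1,x_3]$. Now apply \eqref{EqR} at $x^*$ to the point $K+1$ steps beyond $h(x^*)$ on its leg. This gives $x'\in B(x^*,R)$ with $\varphi(h(x'))>\varphi(h(x^*))$, a contradiction.
\end{proof}

Let $o_1,o_2$ be the branch points of $\Delta_i$. Each is within $K$ of $h(\Theta_j)$. By the claim there are branch points $p_1,p_2$ of $\Theta_j$ whose images are within $K+LC$ of $o_1$ and $o_2$ respectively, and $p_1\ne p_2$ because $i$ is large.

Deleting $B(p_1,C)$ and $B(p_2,C)$ from $\Theta_j$ leaves three arcs. By the claim, the image of each arc stays at distance more than $L$ from $o_1$ and $o_2$, so it lies in a single component of $\Delta_i\setminus\{o_1,o_2\}$. It begins near $o_1$ and ends near $o_2$, so that component is the bridge. Thus $h(\Theta_j)$ lies within $K+2LC$ of the closed bridge. The points in the middle of the loops are then not in $h(\Theta_j)^K$, a contradiction.
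\end{proof}

\section{Questions}

Theorem \ref{ThmB} does not describe the summand $(1-p)\Phi$, which is nonzero when $\Phi$ is not strongly continuous. If the projections $\Phi(e_{xx})$ have rank one, Theorem \ref{ThmB}(1) still gives an injective coarse quotient $X\to Y$, but our proof of bijectivity uses $p=1$.

\begin{problem}
Suppose that $\Phi:\cstu(X)\to\cstu(Y)$ is an embedding with strongly-cobounded range and that each $\Phi(e_{xx})$ has rank one. Must there be a bijective coarse quotient $X\to Y$?
\end{problem}

The obstruction in Theorem \ref{ThmD}(2) comes from cycles at arbitrarily large scales.

\begin{problem}
Suppose that $X$ is a tree of bounded degree and that there is a framed coarse quotient from $X$ to $Y$. Must there be a coarse quotient $X\to Y$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AV} K. Austin and \v Z. Virk, \emph{Higson compactification and dimension raising}, Topology Appl. \textbf{215} (2017), 45--57; arXiv:1608.03954.

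\bibitem{BBFKVW} F. Baudier, B. M. Braga, I. Farah, A. Khukhro, A. Vignati and R. Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. \textbf{230} (2022), 1071--1100.

\bibitem{Br} B. M. Braga, \emph{Coarse quotients of metric spaces and embeddings of uniform Roe algebras}, J. Noncommut. Geom. \textbf{16} (2022), 1337--1361. Numbering as in arXiv:2009.06794.

\bibitem{BF} B. M. Braga and I. Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1007--1040.

\bibitem{BFV} B. M. Braga, I. Farah and A. Vignati, \emph{Embeddings of uniform Roe algebras}, Comm. Math. Phys. \textbf{377} (2020), 1853--1882.

\bibitem{Vig} A. Vignati, \emph{The rigidity problem for uniform Roe algebras}, arXiv:2602.01998 (2026).

\bibitem{WW} S. White and R. Willett, \emph{Cartan subalgebras in uniform Roe algebras}, Groups Geom. Dyn. \textbf{14} (2020), 949--989.

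\bibitem{WY} R. Willett and G. Yu, \emph{Higher index theory for certain expanders and Gromov monster groups, I}, Adv. Math. \textbf{229} (2012), 1380--1416.

\bibitem{ZhQuo} S. Zhang, \emph{Coarse quotient mappings between metric spaces}, Israel J. Math. \textbf{207} (2015), 961--979.

\bibitem{ZhIso} T. Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, arXiv:2607.15096 (2026).

\bibitem{ZhEmb} T. Zhang, \emph{On the embedding rigidity problem for uniformly locally finite coarse spaces}, arXiv:2607.16949 (2026).

\end{thebibliography}

\end{document}
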